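\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tilde\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}
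\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Sharp Rate of Convergence towards Hartree Dynamics\\ for Interaction Potentials in $L^1+L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons in $\R^3$ in the mean-field regime, with factorized $H^1$ initial data and an interaction $V\in L^1+L^\infty$ whose negative part is suitably form bounded. We prove that the one-particle density differs from the Hartree prediction by at most $Ce^{K|t|}(1/N+\delta_N)$ in trace norm, where $\delta_N$ measures the error of the Born approximation to a scattering length. This extends the rate $1/N$ from $L^2+L^\infty$ to $L^{6/5}+L^\infty$. A matching lower bound shows that $\delta_N$ cannot be removed. For $V=|x|^{-s}$ the rate is $1/N$ if $s<5/2$, $(\log N)/N$ if $s=5/2$, and $N^{-(3-s)/(s-2)}$ if $5/2<s<3$. The estimates are uniform in $V$, and they also give the Gross--Pitaevskii limit with rate $N^{-1/2}$ for $H^1$ data.
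\end{abstract}

\section{Introduction}\label{sec:intro}

In the mean-field regime, $N$ bosons in three dimensions are described by the Hamiltonian
\[
H_N=\sum_{j=1}^N(-\Delta_{x_j})+\frac1N\sum_{i<j}V(x_i-x_j)
\]
on the space $L^2_s(\R^{3N})$ of symmetric wave functions. Let $\varphi\in H^1(\R^3)$ with $\|\varphi\|_{L^2}=1$, and let $\psi_{N,t}=e^{-\ii H_Nt}\varphi^{\otimes N}$. As long as most particles share one orbital $\varphi_t$, each of them feels the averaged potential $V*|\varphi_t|^2$. This leads to the Hartree equation
\begin{equation}\label{eq:Hartree}
\ii\partial_t\varphi_t=-\Delta\varphi_t+(V*|\varphi_t|^2)\varphi_t,\qquad\varphi_0=\varphi .
\end{equation}
The quality of this description is measured by the trace distance between $\pr{\varphi_t}$ and the one-particle marginal density $\gamma^{(1)}_{N,t}=\Tr_{2,\dots,N}\pr{\psi_{N,t}}$.

That the distance tends to zero was shown by Spohn \cite{Sp} for bounded $V$ and by Erd\H{o}s and Yau \cite{EY} for the Coulomb potential. Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ with the coherent states of \cite{He,GV}. The rate $1/N$ was reached in \cite{ES} for a class of bounded potentials, in \cite{CL} for $V\in L^3+L^\infty$, and in \cite{CLS} for $V^2\le C(1-\Delta)$; see \cite{MPP} for other initial states. The closest result to ours is that of Chen, Lee and Lee \cite{CLL}, who proved the bound $Ce^{Kt^{3/2}}/N$ for $V\in L^2+L^\infty$ and $\varphi\in H^1$. The dependence on time was studied further in \cite{JL}.

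All these results on the rate $1/N$ need $V$ to be locally square integrable. Knowles and Pickl \cite{KP} treated $V\in L^p+L^\infty$ for $6/5<p<2$. They require more regularity of $\varphi_t$, and their rate is slower than $N^{-1/2}$ and degenerates as $p\downarrow6/5$.

In this paper we find the rate in the whole range $p\ge1$, for $H^1$ data. We assume:
\begin{itemize}
\item[(A)] $V=w+v$ with real even functions $w\in L^1(\R^3)$ and $v\in L^\infty(\R^3)$. The negative part of $w$ satisfies $w_-\le c_1(-\Delta)+c_2$ for some $0\le c_1<2$ and $c_2\ge0$.
\end{itemize}
The condition on $w_-$ holds whenever $w_-\in L^{3/2}$, and its purpose is to prevent collapse. It gives
\begin{equation}\label{eq:stable}
\frac1N\sum_{i<j}w_-(x_i-x_j)\le\frac{c_1}2\sum_j(-\Delta_{x_j})+\frac{c_2}2N ,
\end{equation}
so that $H_N$ is defined as a form sum. The rate is governed by
\begin{equation}\label{eq:delta}
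\delta_N:=\max_{\psi\in\dot H^1(\R^3;\R)}\Big\{\int|w|\,(2\psi-\psi^2)-2N\int|\nabla\psi|^2\Big\}=\int|w|-8\pi N\,\mathfrak a(|w|/N),
\end{equation}
where $8\pi\mathfrak a(U)=\min_\psi\int(2|\nabla\psi|^2+U(1-\psi)^2)$ defines the scattering length of $U\ge0$. We denote the maximizer by $\omega$, and we put $D(w)=\iint|w(x)||w(y)||x-y|^{-1}\dd x\dd y$. Our main result is the following.

\begin{thm}\label{thm:main}
Assume (A), and let $\varphi\in H^1(\R^3)$ be normalized. There are constants $C$ and $K$, depending only on $\|\varphi\|_{H^1}$, $\|w\|_{L^1}$, $\|v\|_{L^\infty}$, $c_1$ and $c_2$, such that for all $N$ and $t$
\[
\Tr\big|\gamma^{(1)}_{N,t}-\pr{\varphi_t}\big|\le Ce^{K|t|}\Big(\frac1N+\delta_N\Big).
\]
Here $\delta_N\to0$ and $\delta_N\le D(w)/(8\pi N)$. In particular, the rate is $1/N$ if $w\in L^{6/5}(\R^3)$.
\end{thm}

This contains the theorem of \cite{CLL}, with a better dependence on time. The term $1/N$ is familiar from bounded potentials. The new term is also necessary.

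\begin{thm}\label{thm:lower}
In the setting of Theorem \ref{thm:main}, suppose that $w$ has compact support, $D(w)=\infty$, and $\varphi\ne0$ almost everywhere. Then $N\delta_N\to\infty$, and there are $c,t_0>0$ such that
\[
\liminf_{N\to\infty}\ \delta_N^{-1}\Tr\big|\gamma^{(1)}_{N,t}-\pr{\varphi_t}\big|\ge ct\qquad\text{for }0<t\le t_0 .
\]
\end{thm}

Thus, for compactly supported $w$, the rate $1/N$ holds for all $H^1$ data if and only if $D(w)<\infty$. Both theorems follow from a finer comparison.

\begin{thm}\label{thm:fine}
In the setting of Theorem \ref{thm:main}, let $\varphi^N_t$ solve \eqref{eq:Hartree} with $V$ replaced by $V-|w|\omega$. There are $C,K,N_0$, depending on the same quantities, such that for $N\ge N_0$ and all $t$
\[
\Tr\big|\gamma^{(1)}_{N,t}-\pr{\varphi^N_t}\big|\le Ce^{K|t|}\Big(\frac1N+\sqrt{\frac{\delta_N}N}\Big).
\]
\end{thm}

Since the constants are uniform, $V$ may depend on $N$.

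\begin{cor}\label{cor:GP}
Let $V(x)=N^3U(Nx)$, where $U\ge0$ is even and $\int(1+|x|)U<\infty$. Let $\varphi^{\rm GP}_t$ solve $\ii\partial_t\varphi^{\rm GP}_t=-\Delta\varphi^{\rm GP}_t+8\pi\mathfrak a(U)|\varphi^{\rm GP}_t|^2\varphi^{\rm GP}_t$ with normalized initial datum $\varphi\in H^1$. Then
\[
\Tr\big|\gamma^{(1)}_{N,t}-\pr{\varphi^{\rm GP}_t}\big|\le Ce^{K|t|}N^{-1/2}.
\]
\end{cor}

The Gross--Pitaevskii limit was established, without a rate, in \cite{ESY}. The rate $N^{-1/2}$ was obtained in \cite{BOS,BS} for correlated data with an $H^4$ condensate, with constants growing double exponentially in time. For $H^1$ data, Chen and Holmer \cite{CH} obtained short-time rates in an $H^1$-type norm for the potentials $N^{3\beta}U(N^\beta x)$ with $\beta<2/5$.

The proof uses coherent states, Strichartz estimates and parity, as do \cite{CL,Lee,CLL}. When $V\notin L^2_{\rm loc}$ there are two new obstacles. The first is that the pair creation kernel is not square integrable. We remove it by a Bogoliubov transformation whose kernel solves a two-body Schr\"odinger equation, in the spirit of \cite{GMM,GM}. The modified Hartree equation, and the cancellations it produces, come from \cite{BOS}.

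The second obstacle is that the cubic and quartic terms are not bounded by powers of the number operator. Energy estimates would control them, but those involve $\partial_t\varphi_t$, which lies only in $H^{-1}$. We prove instead a smoothing estimate of Kato type \cite{Ka} for the interacting few-body Hamiltonian, below an energy threshold. Above the threshold the equation is elliptic and we eliminate it by a Schur complement, which plays the role of the cubic renormalization in \cite{COS}. Iteration produces an approximate solution whose error is an arbitrarily high power of $1/N$ (compare \cite{BPPS} for expansions with regular potentials). About the true evolution we then need only a crude energy bound.

Section \ref{sec:prelim} collects preliminary facts. In Section \ref{sec:main} we deduce the theorems from two propositions, which are proved in Section \ref{sec:comparison}.

\begin{rem}
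By Lemma \ref{lem:delta}, the rate is at least $N^{-3(p-1)/(3-2p)}$ if $w\in L^p$ with $1<p\le6/5$. For $V=|x|^{-s}$ it is $1/N$ if $0<s<5/2$. It is exactly $(\log N)/N$ if $s=5/2$ and exactly $N^{-(3-s)/(s-2)}$ if $5/2<s<3$. Hence neither the threshold $6/5$ nor the exponent $3(p-1)/(3-2p)$ can be improved. The rate $1/N$ also holds for $V=-\lambda|x|^{-2}$ with $\lambda<1/2$.
\end{rem}

\begin{rem}[Notation]
We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $\|\cdot\|_p$ for $L^p$ norms. By complex conjugation it is enough to consider $t\in[0,T]$. We always take $N\ge N_0$. Constants $C,K$ depend on the quantities in Theorem \ref{thm:main} and on integer indices $j,m,\ell$, but never on $N$ or $T$. The notation $X\lesssim Y$ means $X\le Ce^{KT}Y$. We use the parameters
\[
\eta=(\delta_N+N^{-1})^{1/2},\quad L=\sqrt N\eta,\quad\mu=(L/N)^{1/2},\quad\Lambda=\sqrt N/\mu,\quad\eps=N^{-1/40},
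\]
and the rescaled derivative $\td=\Lambda^{-2}\partial_t$. Since $0\le\delta_N\le\|w\|_1$,
\begin{equation}\label{eq:param}
N^{-1/2}\le\mu\le\eta\le C,\qquad N^{-1}\le\Lambda^{-1}\le\mu^2=\eta N^{-1/2},\qquad\Lambda\delta_N\le CN^{3/4}.
\end{equation}
The rate claimed in Theorem \ref{thm:fine} is $\mu^2$.
\end{rem}

\section{Preliminary}\label{sec:prelim}

\subsection{Zero-energy scattering}

Consider the Hilbert norm $\mathfrak q(\psi)=(2N\|\nabla\psi\|^2+\int|w|\psi^2)^{1/2}$. The function $\omega$ represents the functional $\psi\mapsto\int|w|\psi$ in the associated inner product, and the expression maximized in \eqref{eq:delta} equals $\delta_N-\mathfrak q(\psi-\omega)^2$. Truncating $\psi$ to $[0,1]$ does not decrease this expression. Therefore
\begin{equation}\label{eq:omega}
0\le\omega\le1,\quad-2N\Delta\omega=|w|(1-\omega),\quad\delta_N=\mathfrak q(\omega)^2=\int|w|\omega,\quad\int|w\psi|\le\delta_N^{1/2}\mathfrak q(\psi).
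\end{equation}

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item[(i)] We have $\delta_N\to0$, $8\pi N\delta_N\le D(w)$, and $8\pi N\delta_N\to D(w)$.
\item[(ii)] If $w\in L^p$ with $1<p\le6/5$, then $\delta_N=O(N^{-3(p-1)/(3-2p)})$.
\item[(iii)] Let $w=|x|^{-s}\one_{|x|\le1}$ with $5/2\le s<3$, and let $\rho=N^{-1/(s-2)}$. Then $N\delta_N$ is comparable to $\int_\rho^1r^{4-2s}\dd r$ for large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $|w|=w'+w''$ with $w',w''\ge0$. Since $2\psi-\psi^2\le\min(1,2\psi)$,
\begin{equation}\label{eq:split}
\delta_N\le\|w'\|_1+D(w'')/(8\pi N).
\end{equation}
This gives the first two claims. For the third, test \eqref{eq:delta} with $\psi/N$, $\psi\in C_c^\infty$.

(ii) By \eqref{eq:omega} and Sobolev's inequality, $\delta_N\le\|w\|_p\|\omega\|_6^{6/p'}\le C\|w\|_p(\delta_N/N)^{3/p'}$.

(iii) For the upper bound use \eqref{eq:split} with $w'=w\one_{|x|<\rho}$, and $|x|^{-1}*w\le C_s|x|^{2-s}$. For the lower bound test \eqref{eq:delta} with $(4N)^{-1}(\max(|x|,\rho)^{2-s}-1)_+$.
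\end{proof}

Split $\psi$ at frequency $1$. Use (A) for the high frequencies and $w\in L^1$ for the low ones, whose $L^\infty$ norm is at most $C\|\nabla\psi\|$. This gives
\begin{equation}\label{eq:wminus}
\int w_-|\psi|^2\le C\|\nabla\psi\|^2 .
\end{equation}
The right side is at most $CN^{-1}\mathfrak q(\psi)^2$. So for $N\ge N_0$ the Lax--Milgram lemma yields a real $\tilde\omega$ with
\[
-2N\Delta\tilde\omega=w(1-\tilde\omega)=:w_N,\qquad\mathfrak q(\tilde\omega)\le C\eta .
\]
Both $\omega$ and $\tilde\omega$ are even, and they coincide if $w\ge0$.

\begin{lem}\label{lem:scatt}
We have
\begin{equation}\label{eq:wN}
\|w_-\omega\|_1+\big\|w\tilde\omega-|w|\omega\big\|_1\le C\mu^2,\qquad\|w_N\|_1\le C,\qquad\|w_N\|_{\dot H^{-1}}\le CL .
\end{equation}
If $w$ is bounded with compact support, there are bounded even functions $A,A_0\ge0$ such that
\begin{equation}\label{eq:A}
A^2=A_0^2+\frac{|w|}N,\qquad A_0^2\le-2\Delta,\qquad\int_{w\ne0}\frac{w^2}{NA^2}=\delta_N .
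\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:wminus}, $\|w_-\omega\|_1\le C\|\nabla\omega\|\le C\mu^2$. The $\mathfrak q$-inner product of $\omega-\tilde\omega$ with $\psi$ equals $2\int w_-(1-\tilde\omega)\psi$, which is at most $CN^{-1/2}\mathfrak q(\psi)$. Hence $\mathfrak q(\omega-\tilde\omega)\le CN^{-1/2}$, and \eqref{eq:omega} gives $\int|w||\omega-\tilde\omega|\le C\mu^2$. Together with $\|w_N\|_{\dot H^{-1}}=2N\|\nabla\tilde\omega\|$ this proves \eqref{eq:wN}.

If $w=0$, take $A=A_0=0$. Otherwise $\omega$ is continuous and positive, and we set $A^2=|w|/(N\omega)$ and $A_0^2=A^2(1-\omega)$. The operator $A_0(-2\Delta)^{-1}A_0$ has a nonnegative kernel and fixes $A_0\omega$. By Schur's test its norm is at most $1$, which means $A_0^2\le-2\Delta$. The two identities follow from the definitions and \eqref{eq:omega}.
\end{proof}

\subsection{Strichartz estimates for the Hartree evolution}

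We call a real even interaction $U$ \emph{admissible} if it is the sum of a finite measure and a bounded function, both of norm at most $C$, and if $U\ge-w_--C-U_0$ with $\|U_0\|_1\le CN^{-1/2}$. By \eqref{eq:wN}, the interactions $V$, $V-|w|\omega$ and $V-w\tilde\omega$ are admissible. For an interval $I'$ of length at most $1$ put
\[
\|u\|_{X(I')}=\|u\|_{L^\infty(I',H^1)}+\|u\|_{L^4(I',L^\infty)}+\|(\ii\partial_t+\Delta)u\|_{L^1(I',H^1)} .
\]

\begin{lem}\label{lem:Hartree}
Let $U$ be admissible, $\|u_0\|=1$ and $\|u_0\|_{H^1}\le C$.
\begin{enumerate}
\item[(i)] The Hartree equation with interaction $U$ and datum $u_0$ has a global solution $u\in C(\R,H^1)$, and $\|u\|_{X(I')}\le C$ for all $I'$.
\item[(ii)] If $u'$ is the solution for a second such pair $U',u_0'$, then
\[
\|u_t-u_t'\|\lesssim\|u_0-u_0'\|+\int_0^t\big\|((U-U')*|u_s|^2)u_s\big\|\dd s .
\]
The integrand is at most $C\|U-U'\|_1$.
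\item[(iii)] If $\hat u_0$ is supported in the ball of radius $\Lambda$, then $\|\td^ju\|_{X(I')}\lesssim1$ for all $j$ and all $I'\subset[-1,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
The endpoint Strichartz estimate \cite{KT} is $\|e^{\ii t\Delta}g\|_{L^2_tL^6_x}\le C\|g\|$. Together with
\begin{equation}\label{eq:GN}
\|g\|_\infty^2\le C\|g\|_6\|\nabla g\|_6
\end{equation}
it gives $\|u\|_{X(I')}\le C\|u_{t_0}\|_{H^1}+C\|(\ii\partial_t+\Delta)u\|_{L^1(I',H^1)}$ for $t_0\in I'$. By the inequalities of H\"older and Young, for each $i\in\{1,2,3\}$,
\begin{equation}\label{eq:tri}
\|(U*(g_1g_2))g_3\|\le C\min\Big\{\|g_i\|\prod_{l\ne i}(\|g_l\|_\infty+\|g_l\|),\ \prod_l\|g_l\|_{H^1}\Big\}.
\end{equation}
Consequently
\begin{equation}\label{eq:triX}
\|(U*(g_1g_2))g_3\|_{L^1(I',H^1)}\le C|I'|^{1/2}\prod_l\|g_l\|_{X(I')} .
\end{equation}
The usual contraction argument gives a solution on a time interval depending only on the $H^1$ norm, with persistence of regularity and conservation of mass and energy. The energy satisfies
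\[
C\ge\|\nabla u_t\|^2+\tfrac12\int(U*|u_t|^2)|u_t|^2\ge(1-\tfrac{c_1}2)\|\nabla u_t\|^2-C-CN^{-1/2}\|\nabla u_t\|^3 .
\]
For $N\ge N_0$, continuity in $t$ forces $\|\nabla u_t\|\le C$. This proves (i). Part (ii) follows from (i), \eqref{eq:tri} and Gronwall's lemma.

In (iii) the solution is smooth and $\|u_0\|_{H^m}\le C\Lambda^{m-1}$ for $m\ge1$. The equation and the second bound in \eqref{eq:tri} give $\|\partial_t^ju|_{t=0}\|_{H^m}\le C\Lambda^{2j+m-1}$ by induction on $j$. So $\td^ju$ is bounded in $H^1$ at $t=0$. Now apply $\td^j$ to the equation and use \eqref{eq:triX}. On intervals of a fixed small length, the terms linear in $\td^ju$ are absorbed by (i). The other terms are $\lesssim1$ by induction on $j$. Iterating over these intervals proves (iii).
\end{proof}

\subsection{Fock space representation}

Let $\cF=\bigoplus_{n\ge0}L^2_s(\R^{3n})$, with vacuum $\Omega$, number operator $\cN$, and projection $P_n$ onto the $n$-th sector. A vector is \emph{even} if it lies in the sum of the even sectors. We use the standard operators $a_x,a_x^*$ with $[a_x,a_y^*]=\delta(x-y)$, and $a^*(g)=\int g(x)a_x^*$, $\phi(g)=a^*(g)+a(g)$, $d\Gamma(J)=\int J(x,y)a_x^*a_y$. In integrals over $x$ and $y$, the functions $V,w,v,w_N,\tilde\omega,A$ are evaluated at $x-y$. We set
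\[
\cK=d\Gamma(-\Delta),\qquad\cH_N=\cK+\frac1{2N}\int Va_x^*a_y^*a_ya_x,\qquad\cP(G)=\frac12\int G(x,y)a_x^*a_y^*+\text{h.c.}
\]
Thus $\cH_N=H_N$ on the $N$-th sector.

The Weyl operator $W(g)=\exp(a^*(g)-a(g))$ satisfies $W(g)^*a_xW(g)=a_x+g(x)$. If $\|u\|=1$, then
\begin{equation}\label{eq:dN}
u^{\otimes N}=d_NP_NW(\sqrt Nu)\Omega,\qquad d_N=\sqrt{N!}\,N^{-N/2}e^{N/2}\le CN^{1/4}.
\end{equation}

For a symmetric kernel $k$ with $\|k\|_2\le C$, let $B=\frac12\int k(x,y)a_x^*a_y^*-\text{h.c.}$ The unitary $e^B$ preserves parity, and
\begin{equation}\label{eq:b}
b_x:=e^{-B}a_xe^B=a_x+d_x,\qquad d_x=\int\big(\mathrm p(x,z)a_z+\mathrm{sh}(x,z)a_z^*\big)\dd z,
\end{equation}
where $\mathrm p=\sum_{l\ge1}(k\bar k)^l/(2l)!$ and $\mathrm{sh}=\sum_{l\ge0}(k\bar k)^lk/(2l+1)!$; see \cite{BOS}. Since $\|BP_n\|\le C\|k\|_2(n+1)$, Gronwall's lemma along $s\mapsto e^{sB}$ gives
\begin{equation}\label{eq:BN}
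\begin{aligned}
\|(\cN+1)^me^{\pm B}\xi\|&\le C\|(\cN+1)^m\xi\|,\\
\|(\cN+1)^m(e^B-1)\xi\|&\le C\|k\|_2\|(\cN+1)^{m+1}\xi\| .
\end{aligned}
\end{equation}

To return to a fixed particle number we use the following variant of \cite[Lemma 7.2]{Lee}.

\begin{lem}\label{lem:proj}
Let $\|u\|=1$, $\cN_+=d\Gamma(1-\pr u)$ and $\Psi=d_NP_NW(\sqrt Nu)\Phi$. Then
\[
\|(\cN_++1)\Psi\|\le C\|(\cN+1)^3\Phi\| .
\]
If $\Phi$ is even, then $\|\one(\cN_+\text{ odd})\Psi\|\le CN^{-1/2}\|(\cN+1)^4\Phi\|$.
\end{lem}

\begin{proof}
Write $\cF=\cF(\mathbb Cu)\otimes\cF(u^\perp)$ and $\Phi=\sum_{m,n}|m\rangle\otimes\Phi_{m,n}$, where $\Phi_{m,n}$ has $n$ particles. Then
\[
\Psi=\sum_{n\le N}|N-n\rangle\otimes\sum_mc_{m,n}\Phi_{m,n},\qquad c_{m,n}=d_N\langle N-n|W(\sqrt Nu)|m\rangle .
\]
We have $|c_{m,n}|\le d_N$ and $c_{0,n}^2=N!/((N-n)!\,N^n)\le1$. Commuting $a^*(u)a(u)$ through $W(\sqrt Nu)$ gives
\[
\sqrt{m+1}\,c_{m+1,n}=-\sqrt m\,c_{m-1,n}-N^{-1/2}(m+n)\,c_{m,n}.
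\]
If $m+n\le N^{1/4}$, this yields $|c_{m,n}|\le(1+N^{-1/4})^m\le e$, and then $|c_{m,n}|\le e\,m(m+n)N^{-1/2}$ for odd $m$. If $m+n>N^{1/4}$, then $|c_{m,n}|\le CN^{1/4}$. In both cases
\[
|c_{m,n}|\le C(1+m+n),\qquad|c_{m,n}|\le CN^{-1/2}(1+m+n)^3\quad\text{for odd }m .
\]
The Cauchy--Schwarz inequality in $m$ gives both claims. For the second, note that $m$ is odd when $\Phi$ is even and $n$ is odd.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

\subsection{Unitary operators and their generators}\label{sec:generator}

We first show that it suffices to prove Theorem \ref{thm:fine} for bounded $w$ with compact support. The potentials
\[
w'=w_+\one(|x|+|w|\le R)-w_-\one(|x|+|w|\le R')
\]
satisfy (A) with the same constants. Let $R\to\infty$ and then $R'\to\infty$. The forms of $H_N$ first increase and then decrease, each time to a closed form. So the propagators converge strongly \cite[Theorems S.14 and S.16]{ReSi}. On $\{0\le\psi\le1\}$ the functionals \eqref{eq:delta} for $w$ and $w'$ differ by at most $\|w-w'\|_1$. Hence $\delta_N'\to\delta_N$ and $\mathfrak q(\omega'-\omega)^2\le2\|w-w'\|_1$, so that $|w'|\omega'\to|w|\omega$ in $L^1$. By Lemma \ref{lem:Hartree}(ii), the inequality of Theorem \ref{thm:fine} passes to the limit.

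Accordingly, $w$ is bounded with compact support in all Fock space arguments below. This serves only to justify the algebra; no constant depends on it.

Let $u_0$ be the normalized projection of $\varphi$ onto frequencies at most $\Lambda$. Then $1-\langle u_0,\varphi\rangle\le C\Lambda^{-2}$, so
\begin{equation}\label{eq:u0}
\|u_0-\varphi\|\le C\mu^2,\qquad\|u_0^{\otimes N}-\varphi^{\otimes N}\|\le C\sqrt N/\Lambda=C\mu .
\end{equation}
Let $u_t$ solve the Hartree equation with interaction $V-w\tilde\omega=v+w_N$ and datum $u_0$. Put $W_t=W(\sqrt Nu_t)$.

We work on $I=[-1,T]$. Fix a smooth function $\chi_1$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$, and let $\chi(t)=\chi_1(\Lambda^2t)$. Put $f_t(x,y)=\chi(t)u_t(x)u_t(y)$. Define the symmetric kernels $k_t$ and $\kappa_t$ by
\begin{equation}\label{eq:k}
\mathsf Sk:=(\ii\partial_t+\Delta_x+\Delta_y+\ii)k=w_Nf,\quad k_{-1}=0,\qquad\kappa=k+N\tilde\omega f .
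\end{equation}
The cutoff $\chi$ makes $k$ smooth in time, with values in $H^2(\R^6)$. The damping term $\ii$ keeps $\|k_t\|_2\le C$ for all times; see Lemma \ref{lem:kernel}. Let $B=B_t$ be the operator associated with $k_t$.

We now compute the generator for $t\ge0$, modulo real scalars. Let $M$ be the sum of the multiplication operator $V*|u|^2$ and the operator with kernel $V(x-y)u(x)\bar u(y)$. For a potential $U$ write
\[
\cL_3^U=N^{-1/2}\int U(x-y)u(y)a_x^*a_y^*a_x+\text{h.c.},\qquad\cL_4^U=\frac1{2N}\int U(x-y)a_x^*a_y^*a_ya_x .
\]
Then $W_t^*(\ii\partial_t-\cH_N)W_t=\ii\partial_t-\cL$, where
\[
\cL=\sqrt N\phi\big(((w\tilde\omega)*|u|^2)u\big)+\cK+d\Gamma(M)+\cP(Vf)+\cL_3^V+\cL_4^V .
\]
In terms of $\Theta_{xy}=a_xa_y+N\tilde\omega f$, this reads
\begin{equation}\label{eq:L}
\begin{aligned}
\cL={}&\cK+d\Gamma(M)+\cP(w_Nf+vf)+\cL_3^v+\cL_4^v\\
&+\frac1{2N}\int w\,\Theta_{xy}^*\Theta_{xy}+\Big(N^{-1/2}\int w\,u(y)\Theta_{xy}^*a_x+\text{h.c.}\Big).
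\end{aligned}
\end{equation}
Indeed, the cross terms of the square give $\cP(w\tilde\omega f)$, and the scalar part of $\Theta$ in the last term gives the linear term.

Next we conjugate with $e^B$. By \eqref{eq:b},
\begin{equation}\label{eq:e}
e^{-B}\Theta_{xy}e^B=a_xa_y+e_{xy},\qquad e_{xy}:=(\kappa+\mathrm{sh}-k)(x,y)+d_xa_y+d_ya_x+d_xd_y .
\end{equation}
Put $k^\sharp=w_Nf-\ii k$. From \eqref{eq:k} and the commutation relations,
\[
[\ii\partial_t-\cK,B]=\cP(k^\sharp),\qquad[\cP(k^\sharp),B]=d\Gamma\big(k\overline{k^\sharp}+k^\sharp\bar k\big)+\operatorname{Re}\langle k^\sharp,k\rangle .
\]
It follows that
\begin{align*}
e^{-B}\big(\ii\partial_t-\cK-\cP(k^\sharp)\big)e^B&=\ii\partial_t-\cK+\int_0^1e^{-sB}\cP(k^\sharp)e^{sB}\dd s-e^{-B}\cP(k^\sharp)e^B\\
&=\ii\partial_t-\cK-\int_0^1s\,e^{-sB}[\cP(k^\sharp),B]e^{sB}\dd s .
\end{align*}
We absorb all scalars in a real phase $\theta(t)$ and set $\mathcal U_t=e^{\ii\theta(t)}W_te^{B_t}$, with $\theta(0)=0$. For $t\ge0$ we have shown that
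\begin{equation}\label{eq:gen}
\mathcal U_t^*(\ii\partial_t-\cH_N)\,\mathcal U_t=\ii\partial_t-\cH-\cM,\qquad\cH=\cK+\cL_4^w,\quad\cM=\cM_e+\cM_o .
\end{equation}
Here $\cM_e=\cB_e+\cC_e+\cC_e^*$ preserves parity, $\cM_o=\cB_o+\cC_o+\cC_o^*$ reverses it, and
\begin{align*}
\cC_e&=\frac1{2N}\int w\,a_x^*a_y^*e_{xy},\qquad\qquad\cC_o=N^{-1/2}\int w\,u(y)a_x^*a_y^*b_x,\\
\cB_e&=\cQ+\frac1{2N}\int w\,e_{xy}^*e_{xy}+e^{-B}\cL_4^ve^B,\\
\cB_o&=\Big(N^{-1/2}\int w\,u(y)e_{xy}^*b_x+\text{h.c.}\Big)+e^{-B}\cL_3^ve^B,\\
\cQ&=e^{-B}\big(d\Gamma(M)+\cP(vf+\ii k)\big)e^B+\int_0^1s\,e^{-sB}d\Gamma\big(k\overline{k^\sharp}+k^\sharp\bar k\big)e^{sB}\dd s .
\end{align*}
We use these formulas to define $\cM$ on all of $I$. Each of these operators changes the particle number by at most $4$, and $\cB_e,\cB_o$ are symmetric. Finally, with $A$ from Lemma \ref{lem:scatt}, put
\[
\cW=\cL_4^{|w|},\qquad\cS=\Big(\frac12\int A^2a_x^*a_y^*a_ya_x\Big)^{1/2},\qquad\cE=\cK+\cW+(\cN+1)^2 .
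\]
On each sector, $\cW$ and $\cS$ are nonnegative multiplication operators.

\subsection{Proof of the theorems}

The following two propositions are proved in Section \ref{sec:props}.

\begin{prop}\label{prop:approx}
For each $\ell$ there is a smooth function $\xi=\xi^e+\xi'$ on $[0,T]$, with values in the domain of $\cH$ and in finitely many sectors, such that $\xi^e$ is even and, for all $m$ and $t$,
\begin{gather}
\|(\cN+1)^m\xi^e_t\|\lesssim1,\qquad\|(\cN+1)^m\xi'_t\|\lesssim\eta,\qquad\|(\cN+1)^m(e^{B_0}\xi_0-\Omega)\|\le C\mu,\label{eq:P1}\\
\|\cE^{1/2}\xi_t\|\lesssim N^2,\qquad\|\cE^{-1/2}(\ii\partial_t-\cH-\cM)\xi_t\|\lesssim N^{-\ell}.\label{eq:P2}
\end{gather}
\end{prop}

\begin{prop}\label{prop:norm}
If $\ell$ is a sufficiently large absolute constant, then $\Psi_t=d_NP_N\,\mathcal U_t\xi_t$ satisfies $\|\psi_{N,t}-\Psi_t\|\lesssim\mu$ on $[0,T]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
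We combine the norm approximation with parity, much as in \cite{MPP}. Fix $t$, and let $Q=1-\pr{u_t}$ and $\cN_+=d\Gamma(Q)$. By \eqref{eq:P1}, \eqref{eq:BN} and Lemma \ref{lem:proj},
\[
\|(\cN_++1)\Psi_t\|\lesssim1,\qquad\|\one(\cN_+\text{ odd})\Psi_t\|\lesssim\eta .
\]
Let $J$ be Hermitian with $\|J\|\le1$. On the $N$-th sector, the operator $O=N^{-1}d\Gamma(J)-\langle u_t,Ju_t\rangle$ equals $O'+O''$, where
\[
O'=N^{-1}\big(d\Gamma(QJQ)-\langle u_t,Ju_t\rangle\cN_+\big),\qquad O''=N^{-1}a^*(QJu_t)a(u_t)+\text{h.c.}
\]
We have $\|O\|\le2$, $\|O'\psi\|\le2N^{-1}\|\cN_+\psi\|$ and $\|O''\psi\|\le2N^{-1/2}\|(\cN_++1)^{1/2}\psi\|$. Also $O''$ reverses the parity of $\cN_+$. Thus $\|O\Psi_t\|\lesssim N^{-1/2}$ and $|\langle\Psi_t,O\Psi_t\rangle|\lesssim N^{-1}+\eta N^{-1/2}$. With $r=\psi_{N,t}-\Psi_t$, Proposition \ref{prop:norm} gives
\[
\big|\Tr J(\gamma^{(1)}_{N,t}-\pr{u_t})\big|\le|\langle\Psi_t,O\Psi_t\rangle|+2\|r\|\|O\Psi_t\|+2\|r\|^2\lesssim\mu^2 .
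\]
Take the supremum over $J$. It remains to note that $\|u_t-\varphi^N_t\|\lesssim\mu^2$, by Lemma \ref{lem:Hartree}(ii), \eqref{eq:wN} and \eqref{eq:u0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N<N_0$ the bound is trivial. For $N\ge N_0$, Lemma \ref{lem:Hartree}(ii) and \eqref{eq:omega} give $\|\varphi^N_t-\varphi_t\|\lesssim\delta_N$. Now apply Theorem \ref{thm:fine}. The statements about $\delta_N$ are in Lemma \ref{lem:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:delta}, $N\delta_N\to\infty$, so the error in Theorem \ref{thm:fine} is $o(\delta_N)$. It therefore suffices to bound from below
\[
\Tr\big|\pr{\varphi^N_t}-\pr{\varphi_t}\big|=2\operatorname{dist}(z_t,\mathbb C\varphi_t),\qquad z_t=\varphi^N_t-\varphi_t .
\]
The probability densities $\nu_N=|w|\omega/\delta_N$ are supported in a fixed closed ball. For a probability measure $\nu$ on this ball put $G_\nu=(\nu*|\varphi|^2)\varphi$. The map $y\mapsto|\varphi(\cdot-y)|^2\varphi$ is continuous into $L^2$, so the functions $G_\nu$ form a compact subset of $L^2$. None of them is a multiple of $\varphi$. Indeed, $\varphi\ne0$ almost everywhere, and $\nu*|\varphi|^2$ has integral $1$ and so is not constant. Hence $c:=\inf_\nu\operatorname{dist}(G_\nu,\mathbb C\varphi)>0$.

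By \eqref{eq:tri},
\[
(\ii\partial_t+\Delta)z_t=-\delta_N(\nu_N*|\varphi_t|^2)\varphi_t+\rho_t,\qquad\|\rho_t\|\le C\big(1+\|\varphi_t\|_\infty^2+\|\varphi^N_t\|_\infty^2\big)\|z_t\| .
\]
For $t\le1$, Lemma \ref{lem:Hartree} gives $\|z_t\|\le C\delta_Nt$ and $\int_0^t\|\rho_s\|\dd s\le C\delta_Nt^{3/2}$. Now use Duhamel's formula, the continuity of $\varphi_t$ in $H^1$, and the compactness above. They show that $\|z_t/(\delta_Nt)-\ii G_{\nu_N}\|\to0$ as $t\downarrow0$, uniformly in $N\ge N_0$. So $2\operatorname{dist}(z_t,\mathbb C\varphi_t)\ge c\delta_Nt$ for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GP}]
Apply Theorem \ref{thm:fine} with $w=V$, noting that $\delta_N\le\|U\|_1$. By scaling, $\omega(x)=\omega_U(Nx)$ with $\omega_U$ independent of $N$. So $V(1-\omega)$ has integral $8\pi\mathfrak a(U)$ and first absolute moment $O(1/N)$. Use Lemma \ref{lem:Hartree}(ii) to compare this interaction with $8\pi\mathfrak a(U)$ times the Dirac mass. The integrand there is at most $CN^{-1}\|u_s\|_\infty^2\|\nabla u_s\|$. Hence $\|\varphi^N_t-\varphi^{\rm GP}_t\|\lesssim1/N$.
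\end{proof}

\section{Comparison of Dynamics and Proof of Propositions \ref{prop:approx} and \ref{prop:norm}}\label{sec:comparison}

We often use Sobolev's inequality on time intervals of length $\Lambda^{-2}$. For $1\le p\le q\le\infty$ and $F$ with values in a Banach space, it gives
\begin{equation}\label{eq:Sob}
\|F\|_{L^q(I)}\le C\Lambda^{2/p-2/q}\big(\|F\|_{L^p(I)}+\|\td F\|_{L^p(I)}\big).
\end{equation}

\subsection{Estimates on the pair kernel and the generator}

\begin{lem}\label{lem:kernel}
For every $j\ge0$ and every unit interval $I'\subset I$,
\[
\|\td^jk\|_{L^\infty(I',L^2)}\lesssim1,\qquad\|\td^jk\|_{L^2(I',L^\infty_xL^2_y)}+\big\||w|^{1/2}\td^j\kappa\big\|_{L^2(I',L^2)}\lesssim L^{1/2}.
\]
For $j=0$ these bounds hold without the factor $e^{KT}$. Moreover, $\|k_0\|_2\le C\mu$ and $\|k_t\|_{H^1}\lesssim N^2$.
\end{lem}

\begin{proof}
We use the coordinates $x$ and $r=x-y$; the symbols $\nabla_x,\nabla_y$ keep their original meaning. In this proof a norm in time means the supremum of that norm over the unit intervals in $I$.

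\emph{Step 1: The source.} By Lemma \ref{lem:Hartree}(i),
\begin{equation}\label{eq:f1}
\|f\|_{L^\infty_tL^\infty_rL^2_x}+\|f\|_{L^2_tL^\infty_{r,x}}+\|(\nabla_x,\nabla_y)f\|_{L^2_tL^\infty_rL^2_x}\le C .
\end{equation}
The inequalities of H\"older and Sobolev give $\|g(x-y)g_1(x)g_2(y)\|_{H^\sigma}\le C\|g\|_{H^\sigma}\|g_1\|_{H^1}\|g_2\|_{H^1}$ for $\sigma=0,1$. Since $\|\chi'\|_1\le C$, Lemma \ref{lem:Hartree}(i) also yields
\begin{equation}\label{eq:f2}
\|g(r)\,\mathsf Sf\|_{L^1_tH^\sigma(\R^6)}\le C\|g\|_{H^\sigma},\qquad\sigma=0,1 .
\end{equation}
By Lemma \ref{lem:Hartree}(iii), $\td^jf$ satisfies \eqref{eq:f1} and \eqref{eq:f2} with $\lesssim$ in place of $\le C$. We have $\td^jk=\mathsf S^{-1}(w_N\td^jf)$, and our proof of the displayed estimates uses only these two bounds. So we may take $j=0$.

\emph{Step 2: Linear estimates.} Here $\mathsf S^{-1}F=-\ii\int_{-1}^te^{-(t-s)}e^{\ii(t-s)\Delta}F_s\dd s$. Let $\|\cdot\|_*$ be the norm of $L^1_tL^2+L^2_tL^{6/5}_rL^2_x$. We claim that
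\begin{align}
\|\mathsf S^{-1}F\|_{L^\infty_tL^2}+\|\mathsf S^{-1}F\|_{L^2_tL^5_xL^2_r}&\le C\|F\|_*,\label{eq:S1}\\
\|\mathsf S^{-1}F\|_{L^2_tL^6_rL^2_x}&\le C\|F\|_{L^1_tL^2},\label{eq:S2}\\
\|\mathsf S^{-1}F(r)\|_{L^2_{t,x}}&\le C\int|r-r'|^{-1}\|F(r')\|_{L^2_{t,x}}\dd r' .\label{eq:S3}
\end{align}
With $X=(x+y)/2$ we have $\Delta_x+\Delta_y=2\Delta_r+\frac12\Delta_X$. By the three-dimensional Strichartz estimates and Minkowski's inequality, the free flow maps $L^2(\R^6)$ into $L^2_tL^6_rL^2_X$ and into $L^{20/9}_tL^5_xL^2_y$. This gives \eqref{eq:S2}. It gives \eqref{eq:S1} by duality and the Christ--Kiselev lemma \cite{CK}, which permits the restriction to $s<t$ because $20/9>2$. The damping lets us sum over the unit intervals in $s$.

For \eqref{eq:S3}, take the Fourier transform in $(t,X)$. The kernel of $(2\Delta_r+z)^{-1}$ is bounded by $(8\pi|r-r'|)^{-1}$ whenever $\operatorname{Im}z>0$. This proves the estimate globally in time, also with the weight $e^{t/2}$. The weighted version can be summed over unit intervals.

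\emph{Step 3: Decomposition.} For $\lambda\ge1$ let $g_\lambda=(-2\Delta+\lambda^2)^{-1}w_N$, a function of $r$. The product rule gives
\begin{equation}\label{eq:kdec}
k=-g_\lambda f+\mathsf S^{-1}F_\lambda,\qquad F_\lambda=\lambda^2g_\lambda f+2\nabla g_\lambda\cdot(\nabla_x-\nabla_y)f+g_\lambda\mathsf Sf .
\end{equation}
Put $\beta_\lambda=\|g_\lambda\|_2+\lambda\|g_\lambda\|_{6/5}+\|\nabla g_\lambda\|_{6/5}$. By \eqref{eq:wN}, Young's inequality for the Yukawa kernel, and Plancherel's theorem,
\[
\beta_\lambda\le C\lambda^{-1/2},\qquad\lambda\|g_\lambda\|_1+\|\nabla g_\lambda\|_1\le C\lambda^{-1},\qquad\lambda\|g_\lambda\|_2+\|\nabla g_\lambda\|_2\le CL .
\]
Interpolating, we also get $\beta_\lambda\le C\lambda^{-2/3}L^{1/3}$.

The choice $\lambda=1$ in \eqref{eq:kdec} gives $\|k_t\|_2\le C$. Next choose $\lambda=\Lambda$. On $[-1,0]$ we have $\|f\|_{L^2_tL^\infty_rL^2_x}\le C/\Lambda$, because of the support of $\chi$. Hence $\|k_0\|_2\le C\beta_\Lambda\le C\Lambda^{-1/2}\le C\mu$.

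Let $\pi_\lambda$, $\lambda=1,2,4,\dots$, be Littlewood--Paley projections in $x$ at fixed $r$. They commute with $\mathsf S$ and with functions of $r$. By \eqref{eq:f1}, $\|\pi_\lambda f\|_{L^2_tL^\infty_rL^2_x}\le C/\lambda$, so $\|\pi_\lambda F_\lambda\|_*\le C\beta_\lambda$. Apply $\pi_\lambda$ to \eqref{eq:kdec} with the same $\lambda$. Then \eqref{eq:S1} and Bernstein's inequality give
\[
\|k\|_{L^2_tL^\infty_xL^2_r}\le C\sum_\lambda\lambda^{3/5}\beta_\lambda\le CL^{1/3}.
\]

\emph{Step 4: The kernel $\kappa$.} By \eqref{eq:kdec} with $\lambda=1$,
\[
\kappa=(N\tilde\omega-g_1)f+\mathsf S^{-1}(F_1-g_1\mathsf Sf)+\mathsf S^{-1}(g_1\mathsf Sf).
\]
As $\|w\|_1\le C$, it suffices to bound each term by $CL^{1/2}$ in $L^\infty_rL^2_{t,x}$. The function $N\tilde\omega-g_1$ is the convolution of $w_N$ with $(1-e^{-|r|/\sqrt2})/(8\pi|r|)$, so it is bounded by $C$. For the second term put $G=|g_1|+|\nabla g_1|$, and use \eqref{eq:S3} with
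\[
\big\||r|^{-1}*G\big\|_\infty\le C\|G\|_2^{1/2}\|G\|_{6/5}^{1/2}\le CL^{1/2}.
\]
By \eqref{eq:S2} and \eqref{eq:f2}, the third term and its gradient are bounded in $L^2_tL^6_rL^2_x$ by $C$ and $CL$ respectively. Now apply \eqref{eq:GN} in the variable $r$.

Finally, let $k'=k+g_1f$, so that $\Delta k'=F_1-\ii\partial_tk'-\ii k'$. By \eqref{eq:Sob} the right side is $\lesssim\Lambda^2L$ in $L^\infty_tL^2$. Since $\|k'\|_2\le C$ and $\|g_1f\|_{H^1}\le CL$, we obtain $\|k_t\|_{H^1}\lesssim N^2$.
\end{proof}

For a given $j$ define the functions of time
\[
h_1=1+\sum_{i\le j}\|\td^iu\|_\infty,\qquad h_2=1+\sum_{i\le j}\Big(\|\td^ik\|_{L^\infty_xL^2_y}+\big\||w|^{1/2}\td^i\kappa\big\|_2\Big).
\]
Lemmas \ref{lem:Hartree} and \ref{lem:kernel} give
\begin{equation}\label{eq:h}
\|h_1\|_{L^4(I)}\lesssim1,\quad N^{-1/2}\|h_2\|_{L^2(I)}\lesssim\mu;\qquad\int_I(h_1^2+L^{-1}h_2^2)\le C(1+T)\ \text{ if }j=0 .
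\end{equation}

\begin{lem}\label{lem:generator}
There are factorizations $\cC_e=\cW^{1/2}\cZ_e$ and $\cC_o=\cW^{1/2}\cZ_o=\cS\cZ_o'$ such that, with $\bar n=n+1$,
\begin{gather*}
\|\td^j\cB_eP_n\|\lesssim h_1^2\bar n+N^{-1}h_2^2\bar n^2,\qquad\|\td^j\cB_oP_n\|\lesssim N^{-1/2}h_1h_2\bar n^{3/2},\\
\|\td^j\cZ_eP_n\|\lesssim N^{-1/2}h_2\bar n,\qquad\|\td^j\cZ_oP_n\|\lesssim h_1\bar n^{1/2},\qquad\|\td^j\cZ_o'P_n\|\lesssim\eta h_1\bar n^{1/2}.
\end{gather*}
For $j=0$ these bounds hold without the factor $e^{KT}$.
\end{lem}

\begin{proof}
First let $j=0$, and put $\rho(x)=\|k(x,\cdot)\|$. Since $\|k\|_2\le C$, the series in \eqref{eq:b} give
\[
\|\mathrm p(x,\cdot)\|+\|\mathrm{sh}(x,\cdot)\|\le C\rho(x),\qquad|(\mathrm{sh}-k)(x,y)|\le C\rho(x)\rho(y).
\]
For a unit vector $\xi$ in the $n$-th sector it follows that
\[
\|e_{xy}\xi\|\le|\kappa(x,y)|+C\bar n\rho(x)\rho(y)+C\bar n^{1/2}\big(\rho(x)\|a_y\xi\|+\rho(y)\|a_x\xi\|\big).
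\]
Hence
\begin{equation}\label{eq:three}
\int\|b_x\xi\|^2\le C\bar n,\qquad\int\|b_xb_y\xi\|^2\le C\bar n^2,\qquad\int|w|\,\|e_{xy}\xi\|^2\le Ch_2^2\bar n^2 .
\end{equation}
The first two bounds also hold with $sB$ in place of $B$. By Schur's test, $M$ and $k^\sharp$ have operator norm at most $Ch_1^2$. Also $\|vf+\ii k\|_2\le C$. The bounds on $\cB_e$ and $\cB_o$ now follow from \eqref{eq:three} and the Cauchy--Schwarz inequality. In the same way, for every $\xi'$,
\[
|\langle\xi',\cC_e\xi\rangle|\le CN^{-1/2}h_2\bar n\,\|\cW^{1/2}\xi'\|,\qquad|\langle\xi',\cC_o\xi\rangle|\le Ch_1\bar n^{1/2}\|\cW^{1/2}\xi'\| .
\]
Writing $N^{-1/2}w=A\cdot w/(\sqrt NA)$ and using \eqref{eq:A}, we also get
\[
|\langle\xi',\cC_o\xi\rangle|\le C\delta_N^{1/2}h_1\bar n^{1/2}\|\cS\xi'\| .
\]
These are the stated bounds for $\cZ_e=\cW^{-1/2}\cC_e$, $\cZ_o=\cW^{-1/2}\cC_o$ and $\cZ_o'=\cS^{-1}\cC_o$, where the inverses are taken to be zero on the kernels.

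For $j>0$, use Leibniz's rule and replace $\rho$ by $\sum_{i\le j}\|\td^ik(x,\cdot)\|$. A monomial of degree $l$ in $k,\bar k$ produces at most $l^j$ terms, each with at most $j$ differentiated factors. So the differentiated series obey the same bounds with $\lesssim$, and the argument is unchanged.
\end{proof}

\subsection{Smoothing estimates and approximate dynamics}

In this subsection all operators act on $\cF_*$, the sum of the sectors with $n\le1/\eps$. By \eqref{eq:wminus}, $\cL_4^{w_-}\le C(\eps N)^{-1}\cK$ there. Together with \eqref{eq:A} this gives
\begin{equation}\label{eq:forms}
\tfrac34\cK+\cW\le\cH\le\cK+\cW,\qquad\cW\le\cS^2\le\cN\cK+\cW .
\end{equation}
Define
\[
E=\Lambda^2/\eps^2,\qquad\Pi=\one(\cH\le E),\qquad\Pi^\perp=1-\Pi,\qquad\cS_\eps=\cS+\eps^{-1}\cW^{1/2}.
\]
The next lemma is the key estimate. The interaction need not be small compared with $\cK$, and its positivity at high momenta takes the place of smallness.

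\begin{lem}\label{lem:shell}
For $0\le\tau\le E$ we have $\|\cS_\eps\one_{[\tau,\tau+1]}(\cH)P_n\|\le Cn$.
\end{lem}

\begin{proof}
\emph{Step 1: The free operator.} On $\R^3$, the spectral density of $-\Delta$ at energy $\lambda$ has kernel $\sin(\sqrt\lambda|x-y|)/(4\pi^2|x-y|)$. We bound the sine by $1$ or by its argument. For $G\ge0$ and $\tau\le2E$ this gives
\[
\|G\one_{[\tau,\tau+1]}(-2\Delta)\|^2\le C\min\big\{\|G(-\Delta)^{-1}G\|,\ \sqrt E\,\|G\|_2^2\big\}.
\]
The same bound holds for $G(x_i-x_j)\one_{[\tau,\tau+1]}(\cK)$. Indeed, with $r=x_i-x_j$, the operator $\cK$ is $-2\Delta_r$ plus a nonnegative operator in the remaining variables.

Let $\sigma=N^{-1/8}$. On $\{\omega\le\sigma\}$ we have $|w|/N\le2\sigma A_0^2$, and we use the first bound. The integral of $|w|/N$ over $\{\omega>\sigma\}$ is at most $\delta_N/(N\sigma)$, and there we use the second. Sum over the pairs and use \eqref{eq:param}. On the $n$-th sector we obtain
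\begin{equation}\label{eq:free}
\begin{aligned}
\|\cW^{1/2}\one_{[\tau,\tau+1]}(\cK)\|^2&\le Cn^2\Big(\sigma+\frac{\Lambda\delta_N}{\eps N\sigma}\Big)\le C\eps^{-3}N^{-1/8}=C\eps^2,\\
\|\cS\one_{[\tau,\tau+1]}(\cK)\|^2&\le Cn^2 .
\end{aligned}
\end{equation}

We need the following observation. Let $H\ge0$ and suppose that $\|G_i\one_{[l,l+1)}(H)\|\le\beta_i$ for $i=1,2$ and all integers $0\le l\le2E$. Let $R_\tau=\one(H\le2E)(H-\tau-\ii)^{-1}$. Decomposing the spectrum into unit intervals gives, for all $\tau\in\R$,
\begin{equation}\label{eq:sum}
\|G_1R_\tau\|\le C\beta_1,\qquad\|G_1R_\tau G_2^*\|\le C\beta_1\beta_2\log N .
\end{equation}
Here we used $\sum_l(1+|l-\tau|)^{-2}\le C$ with the Cauchy--Schwarz inequality, and $\sum_{0\le l\le2E}(1+|l-\tau|)^{-1}\le C\log N$.

\emph{Step 2: The interacting operator.} Let $\psi$ be a unit vector in the range of $\one_{[\tau,\tau+1]}(\cH)P_n$. Put $\rho=(\cH-\tau)\psi$, so that $\|\rho\|\le1$. The multiplication operator $\cV=\cH-\cK$ satisfies $|\cV|\le\cW$. Split $\psi=\psi_<+\psi_>$ with $\psi_<=\one(\cK\le2E)\psi$. With $H=\cK$ we have $\psi_<=R_\tau(\rho-\ii\psi-\cV\psi)$. So \eqref{eq:free} and \eqref{eq:sum} give
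\begin{equation}\label{eq:low}
\eps^{-1}\|\cW^{1/2}\psi_<\|+n^{-1}\|\cS\psi_<\|\le C+C\eps\log N\,\|\cW^{1/2}\psi\| .
\end{equation}
For the other part, \eqref{eq:forms} and $\tau\le E$ give
\[
\tfrac14\|\cK^{1/2}\psi_>\|^2+\|\cW^{1/2}\psi_>\|^2\le\langle\psi_>,(\cH-\tau)\psi_>\rangle=\langle\psi_>,\rho-\cV\psi_<\rangle .
\]
Since $\|\psi_>\|\le E^{-1/2}\|\cK^{1/2}\psi_>\|$ and $E^{-1/2}\le\eps$, it follows that
\begin{equation}\label{eq:high}
\|\cK^{1/2}\psi_>\|+\|\cW^{1/2}\psi_>\|\le C\eps+C\|\cW^{1/2}\psi_<\| .
\end{equation}
Combining the two estimates gives $\|\cW^{1/2}\psi\|\le C\eps+C\eps^2\log N\,\|\cW^{1/2}\psi\|$. Hence $\|\cW^{1/2}\psi\|\le C\eps$ for $N\ge N_0$. Then \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:forms} give $\|\cS\psi\|\le Cn$.
\end{proof}

For a smooth function $F:I\to\cF_*$ we write $F=O_p(\alpha)$ if
\[
\|(\cN+1)^m\td^jF\|_{L^p(I,\cF)}\lesssim\alpha\qquad\text{for all }j,m\ge0 .
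\]
Losses of powers of $\cN$ are harmless in this notation. Let $\cG F=-\ii\int_{-1}^te^{-\ii(t-s)\cH}\Pi F_s\dd s$.

\begin{lem}\label{lem:smooth}
Let $F$ vanish near $t=-1$, and suppose that $\Pi F=\Pi\big(O_1(1)+\cS_\eps O_2(\alpha)\big)$ with $\alpha\le1$. Then $\cG F=O_\infty(1)$ and $\cS_\eps\cG F=O_2(1+\alpha\log N)$.
\end{lem}

\begin{proof}
The operator $\cG$ commutes with $\cN$ and, on such functions, with $\td$. So we may work on the $n$-th sector with $j=0$. By Plancherel's theorem and Lemma \ref{lem:shell},
\[
\int e^{-t^2}\|\cS_\eps\Pi e^{-\ii t\cH}\xi\|^2\dd t=\int\|\cS_\eps\Pi e^{-(\cH-\tau)^2/2}\xi\|^2\dd\tau\le Cn^2\|\xi\|^2 .
\]
By translation in time, $\|\cS_\eps\Pi e^{-\ii t\cH}\xi\|_{L^2(I)}\lesssim n\|\xi\|$. Minkowski's inequality and duality show that $\cS_\eps\cG:L^1\to L^2$ and $\cG\cS_\eps:L^2\to L^\infty$ have norm $\lesssim n$. Clearly $\cG:L^1\to L^\infty$ is bounded. Finally, $e^{-t}\cG e^t$ is the Fourier multiplier $\Pi(\tau+\ii-\cH)^{-1}$ in time. By \eqref{eq:sum} with $H=\cH$ and $G_1=G_2=\cS_\eps\Pi$, the operator $\cS_\eps\cG\cS_\eps:L^2\to L^2$ has norm $\lesssim n^2\log N$.
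\end{proof}

We turn to the high energies. Let $\cD=\cH^{1/2}\Pi^\perp$, $\cD^{-1}=\cH^{-1/2}\Pi^\perp$ and $\cR=\cD^{-2}$. Then $\|\cD^{-1}\|\le\eps/\Lambda$. So \eqref{eq:Sob} and \eqref{eq:forms} give
\begin{equation}\label{eq:D}
\begin{gathered}
\cD^{-1}O_1(1)=O_2(\eps),\qquad\cD^{-1}O_2(1)=O_\infty(\eps),\\
\|\cW^{1/2}\cD^{-1}\|\le1,\qquad\|\cS\cD^{-1}P_n\|\le C\sqrt n .
\end{gathered}
\end{equation}
We write $F=Y(\beta,\alpha)$ if $F=O_1(\beta)+\cD\,O_2(\beta)+\Pi\cS_\eps O_2(\alpha)$. Inserting $1=\Pi+\Pi^\perp$ and using \eqref{eq:D}, we find
\begin{equation}\label{eq:Y}
\cW^{1/2}O_2(1)=Y(1,\eps),\qquad\cS\,O_2(1)=Y(1,1).
\end{equation}

\begin{lem}\label{lem:solve}
Let $\cM_\sharp$ be the compression to $\cF_*$ of either $\cM_e$ or $\cM$, and let $\ell\in\mathbb N$. There is a linear map $F\mapsto\zeta$ on smooth functions vanishing near $t=-1$ with the following properties. The value $\zeta_t$ lies in the domain of $\cH$ and depends only on $F|_{[-1,t]}$. In the case of $\cM_e$, the map preserves parity. If $F=Y(1,\alpha)$ with $\alpha\le1$, then
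\begin{gather}
\zeta=O_\infty(1),\qquad\cD\zeta=O_2(1),\qquad\cS\zeta=O_2(1+\alpha\log N),\label{eq:zeta}\\
(\ii\partial_t-\cH-\cM_\sharp)\zeta-F=Y(N^{-\ell},N^{-\ell}).\notag
\end{gather}
\end{lem}

\begin{proof}
Write $\cM_\sharp=\cB+\cC+\cC^*$ with $\cC=\cW^{1/2}\cZ$, and put $h=h_1+(\eps N)^{-1/2}h_2$. Since $n\le1/\eps$, Lemma \ref{lem:generator} and \eqref{eq:h} give
\begin{equation}\label{eq:BZ}
\|\cB P_n\|+\|\cZ P_n\|^2\le Ch^2(n+1),\qquad\int_Ih^2\le C(1+T).
\end{equation}
The derivatives $\td^j\cB$ and $\td^j\cZ$ obey the same bounds with $\lesssim$. In particular $\cB O_\infty(1)=O_1(1)$, $\cZ O_\infty(1)=O_2(1)$ and $\cZ^*O_2(1)=O_1(1)$.

\emph{Step 1: A reduced system.} We define $\zeta_<=\Pi\zeta_<$ and $\zeta_>=\Pi^\perp\zeta_>$ by
\begin{equation}\label{eq:system}
\zeta_>=-\cR(F+\cC\zeta_<),\qquad(\ii\partial_t-\cH)\zeta_<=\Pi(F+\cB\zeta_<+\cC^*\zeta_>),\qquad\zeta_<(-1)=0 .
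\end{equation}
Eliminating $\zeta_>$ leaves a linear differential equation with bounded coefficients on the range of $\Pi$:
\[
(\ii\partial_t-\cH-\cB')\zeta_<=\Pi F',\qquad\cB'=\Pi(\cB-\cC^*\cR\cC)\Pi,\qquad F'=F-\cC^*\cR F .
\]
By \eqref{eq:D}, $\cD^{-1}F=O_2(1)$, and hence $\cC^*\cR F=O_1(1)$. So Lemma \ref{lem:smooth} applies to $F'$.

The operator $\cB'$ is symmetric and changes the particle number by at most $8$. It obeys the same bounds as $\cB$, because $\|\cW^{1/2}\cR\cW^{1/2}\|\le1$. The function $z=\zeta_<-\cG F'$ solves $(\ii\partial_t-\cH-\cB')z=\cB'\cG F'$, and the right side is $O_1(1)$. By \eqref{eq:BZ},
\[
\pm\ii[\cB',(\cN+1)^{2m}]\le Ch^2(\cN+1)^{2m}.
\]
Gronwall's lemma therefore gives $\|(\cN+1)^mz_t\|\lesssim1$ for all $m$. The function $\td^jz$ solves the same equation, with a source involving only lower derivatives of $z$. Induction on $j$ thus gives $z=O_\infty(1)$.

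Now apply Lemma \ref{lem:smooth} to $\zeta_<=\cG(F'+\cB'\zeta_<)$, and use \eqref{eq:D} for $\zeta_>$. We obtain
\begin{equation}\label{eq:parts}
\zeta_<=O_\infty(1),\quad\cS_\eps\zeta_<=O_2(1+\alpha\log N),\quad\cD\zeta_>=O_2(1),\quad\zeta_>=O_\infty(\eps).
\end{equation}
In particular $\zeta_<+\zeta_>$ satisfies \eqref{eq:zeta}.

\emph{Step 2: The error.} By \eqref{eq:system},
\[
(\ii\partial_t-\cH-\cM_\sharp)(\zeta_<+\zeta_>)-F=\ii\partial_t\zeta_>-\Pi^\perp(\cB\zeta_<+\cC^*\zeta_>)-\Pi\cC\zeta_<-\cC^*\zeta_<-(\cB+\cC)\zeta_> .
\]
By \eqref{eq:parts} and \eqref{eq:D}, the terms on the right satisfy
\begin{align*}
\partial_t\zeta_>&=\cD\,\Lambda^2\cR\,\td\cD\zeta_>=\cD\,O_2(\eps^2),\\
\Pi^\perp(\cB\zeta_<+\cC^*\zeta_>)&=\Pi^\perp O_1(1)=\cD\,O_2(\eps),\\
\Pi\cC\zeta_<&=\Pi\cW^{1/2}O_2(1)=\Pi\cS_\eps O_2(\eps),\\
\cC^*\zeta_<&=\cZ^*\cW^{1/2}\zeta_<=O_1(\eps\log N),\\
(\cB+\cC)\zeta_>&=O_1(\eps)+\cW^{1/2}O_2(\eps).
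\end{align*}
So the error is $Y(\eps\log N,\eps\log N)$.

Apply Step 1 to the negative of the error, add the result to $\zeta_<+\zeta_>$, and repeat. Each repetition gains a factor $\eps\log N$, so $41\ell$ steps suffice. The corrections do not affect \eqref{eq:zeta}, since $\eps\log^2N\le C$. Linearity, causality and the statement on parity are clear from \eqref{eq:system}.
\end{proof}

\subsection{Proof of Propositions \ref{prop:approx} and \ref{prop:norm}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Let $P_*$ be the projection onto $\cF_*$. We apply Lemma \ref{lem:solve} twice, with $\ell+3$ in place of $\ell$. Since $\cC_e^*\Omega=0$, Lemma \ref{lem:generator}, \eqref{eq:h} and \eqref{eq:Y} give
\[
F^{(1)}:=\chi\cM_e\Omega=O_1(1)+\cW^{1/2}O_2(\mu)=Y(1,\eps).
\]
Let $\zeta^{(1)}$ be the corresponding function for $\cM_e$, and put $\xi^e=\Omega+\zeta^{(1)}$. Then $\xi^e$ is even, $\xi^e=O_\infty(1)$ and $\cS\xi^e=O_2(1)$. Using $\cC_o=\cS\cZ_o'$, we find
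\[
F^{(2)}:=\chi P_*\cM_o\xi^e=\chi P_*\big(\cB_o\xi^e+\cZ_o'^*\cS\xi^e+\cS\cZ_o'\xi^e\big)=O_1(\eta)+\cS\,O_2(\eta)=Y(\eta,\eta).
\]
Let $\xi'$ be the corresponding function for $\cM$. By linearity, $\xi'=O_\infty(\eta)$. This proves the first two bounds in \eqref{eq:P1}.

By causality, $\xi_0$ can be estimated with $T=0$. In that case both sources are supported in $[-\Lambda^{-2},0]$, where the $L^2$ norm of $h_1$ is at most $C\Lambda^{-1/2}\le C\mu$. Every bound in Lemma \ref{lem:generator} contains a factor $h_1$ or $N^{-1/2}h_2$. So on $[-1,0]$ both sources are $Y(\mu,\mu)$, and $\|(\cN+1)^m(\xi_0-\Omega)\|\le C\mu$. The last bound in \eqref{eq:P1} now follows from \eqref{eq:BN} and $\|k_0\|_2\le C\mu$.

For \eqref{eq:P2}, note that $\cD\xi=O_2(1)$, and hence $\cD\xi=O_\infty(\Lambda)$ by \eqref{eq:Sob}. By \eqref{eq:forms}, $\|\cE^{1/2}\xi_t\|\lesssim E^{1/2}\le N^2$. For $t\ge0$ we have $\chi=1$. Since $\cH\Omega=0$, adding the two approximate equations shows that $P_*(\ii\partial_t-\cH-\cM)\xi$ agrees on $[0,T]$ with a function of class $Y(N^{-\ell-3},N^{-\ell-3})$. We have $\|\cE^{-1/2}\cD\|\le1$ and $\|\Pi\cS_\eps\|\le CE^{1/2}/\eps\le CN^2$. So by \eqref{eq:Sob} this part satisfies \eqref{eq:P2}.

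The remaining part is $(1-P_*)\cM\xi$. It involves only the sectors of $\xi$ with $n>1/\eps-4$. We know that $\xi=O_\infty(1)$ and $\cS\xi=O_2(\log N)$, and these bounds include all powers of $\cN$. On those sectors they therefore improve by any power of $\eps$. Lemma \ref{lem:generator}, \eqref{eq:Sob} and $\|\cE^{-1/2}\cW^{1/2}\|\le1$ then give $\|\cE^{-1/2}(1-P_*)\cM\xi_t\|\lesssim N^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
We first show that there is an absolute constant $c_0$ such that, for all $\Phi$,
\begin{equation}\label{eq:crude}
\|\cE^{1/2}\mathcal U_t\Phi\|+\|\cE^{1/2}\mathcal U_t^*\Phi\|\lesssim N^{c_0}\|\cE^{1/2}\Phi\| .
\end{equation}
Recall that
\[
\langle\Phi,\cE\Phi\rangle=\int\|\nabla_xa_x\Phi\|^2+\frac1{2N}\int|w|\,\|a_xa_y\Phi\|^2+\|(\cN+1)\Phi\|^2 .
\]
Replacing $a_x$ by $a_x\pm\sqrt Nu_t(x)$ increases this by at most a factor $CN^2h_1^2$. By \eqref{eq:b}, \eqref{eq:BN} and the proof of \eqref{eq:three}, conjugation by $e^{\pm B}$ increases it by at most a factor
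\[
C\big(\|k\|_{H^1}^2+\||w|^{1/2}k\|_2^2+h_2^2\big).
\]
Here $\||w|^{1/2}k\|_2\le h_2+CN$, since $\int|w|\tilde\omega^2\le C$. By Lemma \ref{lem:kernel} and \eqref{eq:Sob}, the quantities $h_1$, $h_2$ and $\|k\|_{H^1}$ are $\lesssim N^2$ at every time. This proves \eqref{eq:crude}.

The energy $\langle\varphi^{\otimes N},H_N\varphi^{\otimes N}\rangle\le CN$ is conserved. By \eqref{eq:stable}, it follows that $\|\cE^{1/2}\psi_{N,t}\|\le CN$. Since $P_N$ commutes with $\cE$, \eqref{eq:crude} and \eqref{eq:P2} give $\|\cE^{1/2}\Psi_t\|\lesssim N^{c_0+3}$.

Let $r_t=(\ii\partial_t-\cH-\cM)\xi_t$. By \eqref{eq:gen}, $(\ii\partial_t-H_N)\Psi_t=d_NP_N\,\mathcal U_tr_t$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|\psi_{N,t}-\Psi_t\|^2\le2d_N\big\|\cE^{1/2}\mathcal U_t^*(\psi_{N,t}-\Psi_t)\big\|\,\|\cE^{-1/2}r_t\|\lesssim N^{2c_0+4-\ell}.
\]
For $\ell\ge2c_0+5$ the right side is at most $N^{-1}\le\mu^2$. At time zero, \eqref{eq:dN} gives
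\[
\psi_{N,0}-\Psi_0=(\varphi^{\otimes N}-u_0^{\otimes N})-d_NP_NW_0(e^{B_0}\xi_0-\Omega).
\]
This has norm at most $C\mu$, by \eqref{eq:u0}, \eqref{eq:P1} and Lemma \ref{lem:proj}. Integrating in time completes the proof.
\end{proof}

\end{document}
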